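\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title[Bridge numbers by counting saddles]
{Schubert's Bridge Number Theorem by Counting Saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two results of H. Schubert: a satellite knot
$K$ with companion $J$ and index $k$ satisfies $b(K) \geq k \cdot b(J)$,
and $b(K_1 \# K_2) = b(K_1) + b(K_2) - 1$. The companion torus and the
decomposing sphere are left in arbitrary general position. Their
saddles are counted with signs instead of being removed.
\end{abstract}

\maketitle

The behaviour of bridge number under satellite operations and connected
sum was established by Schubert \cite{S} in 1954. The standard modern
proof is due to Schultens \cite{Sc}. She minimizes the number of critical
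points on the companion torus, removes its inessential saddles by two
isotopies, and removes its nested saddles by a third. For a connected
sum she then moves one summand along a swallow-follow torus. Doll
\cite{D} studied additivity for bridge numbers of higher genus. More
recently, Taylor and Tomova \cite{TT} reproved and generalized both
results. Their deduction is brief, but it rests on their theory of
thinning and amalgamating multiple bridge surfaces.

The proof below needs no special position for the surface, and it uses
the same lemma for both results. At every saddle of a closed surface in
$S^3$, exactly one of the two sides forks. The Fork Lemma says that, in
bounding the bridge number of a knot lying on one side, an extremum at a
fork of that side may be counted as $-1$ instead of $+1$. For a
decomposing sphere we apply this to both sides, and the saddles cancel
in the sum. For a companion torus it bounds $2b(J)$ by a difference
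$n_V - n_X$ of two numbers of saddles, and the Euler characteristic of a
graph shows that $K$ has at least $k(n_V - n_X)$ extrema. Beyond general
position and elementary facts about surfaces and knots, we use only
Alexander's theorem that a tame $2$-sphere in $S^3$ bounds a ball on
each side.

Several ingredients come from earlier work. The connectivity graph, the
observation that a saddle is a fork (there, an ``unnested saddle'') of
exactly one side, and the idea of reembedding a manifold whose graph is
a tree are due to Scharlemann and Schultens \cite{SS}. Guo and Li
\cite{GL} used the graph of the companion solid torus to locate extrema
of a satellite, with the winding number in place of the index. Lemma
\ref{cap} is standard and is essentially their Lemma 3.1. Saddles of
opposite types are cancelled geometrically in \cite{Sc}, as are the
``matched pairs'' of annuli in \cite{TT}. What appears to be new is the
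signed count in Lemmas \ref{fork} and \ref{count}, which replaces the
normalization of the surface.

\vspace{2 mm}

We write $S^3 = (S^2 \times \mathbb{R}) \cup \{\pm\infty\}$ and let $h$
be the height. Curves, embeddings and isotopies are piecewise smooth.
Curves miss the poles $\pm\infty$ and consist of finitely many arcs on
which $h$ is strictly monotone.

\begin{defn}
For a compact $1$-manifold $L \subset S^3$, let $e(L)$ be the number of
local extrema of $h$ in the interior of $L$. The \underline{bridge
number} $b(K)$ of a knot $K$ is the minimum of $e(K')/2$ over all knots
$K'$ isotopic to $K$. It is invariant under homeomorphisms of $S^3$.
\end{defn}

\begin{defn}
Let $V \subset S^3$ be a solid torus whose core $J$ is a nontrivial knot.
Let $K$ be a knot in the interior of $V$, and let $k$ be the least number
of points in which $K$ meets a meridian disk of $V$. If $k \geq 1$, then
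$K$ is a \underline{satellite} with \underline{companion} $J$ and
\underline{index} (or wrapping number) $k$. We write $T = \partial V$,
and $X$ for the closure of $S^3 - V$.
\end{defn}

Let $F \subset S^3$ be a smooth sphere or torus that misses the poles and
on which $h$ is a Morse function with distinct critical values. The
\underline{sides} of $F$ are the closures of the two components of
$S^3 - F$. Cut $S^3$ along the level spheres at heights
$v \pm \epsilon$, where $v$ runs over the critical values and $\epsilon$
is small. This produces two polar balls and a stack of slabs, each
containing at most one critical point of $F$. It cuts $F$ along
\underline{cutting circles} into disks, annuli and pairs of pants. The
curves we start with are always taken to have no extrema on the cutting
spheres.

\begin{defn}
The cutting spheres divide a side $M$ of $F$ into connected pieces,
called \underline{blocks}. The components of their intersection with $M$
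are planar surfaces, called \underline{faces}. The
\underline{connectivity graph} $\Gamma(M)$ has a vertex for each block
and an edge for each face. Likewise, $\Gamma(F)$ has a vertex for each
piece of $F$ and an edge for each cutting circle.
\end{defn}

\begin{defn} \label{turn}
The pair of pants containing a saddle of height $v$ has two boundary
circles $c_1, c_2$ in one level sphere, where they bound disjoint disks
$\Delta_1, \Delta_2$. Near the saddle, take coordinates $x$, $y$ and
$z = \pm(h - v)$ in which $F$ is the graph $z = x^2 - y^2$ and $c_1, c_2$
lie at $z = \epsilon$. The disk
\[
E = \{\, y = 0, \ x^2 \leq z \leq \epsilon \,\}
\]
is bounded by a level arc $a$ and an arc in $F$, both running from a
point $p_1 \in c_1$ to a point $p_2 \in c_2$. We call the arc in $F$ the
\underline{turn} at the saddle. The saddle is a \underline{fork} of the
side of $F$ that misses the interior of $E$. Thus every saddle is a fork
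of exactly one side.
\end{defn}

\begin{rem} \label{blocks}
A block of $M$ that contains a fork of $M$ has three faces. Two of them,
$P_1 \subset \Delta_1$ and $P_2 \subset \Delta_2$, contain $c_1$ and
$c_2$. The third, $P_3$, lies at the other end of the slab and arises by
joining $P_1$ to $P_2$ with a band along $a$.

Every other block has at most one face in each cutting sphere. Indeed,
at a saddle that is not a fork of $M$, a face is cut along an arc joining
two different boundary circles, so it stays connected. At a maximum or
minimum of $F$, either a disk face or a hole in a face appears or
disappears.
\end{rem}

\begin{rem} \label{trace}
Two boundary circles of a piece of $F$ can be joined within the piece by
a monotone arc if their heights differ, and by the turn otherwise. So an
embedded path or cycle in $\Gamma(F)$ is traced by an embedded curve in
$F$ that consists of turns and monotone arcs and has interior extrema
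only at the saddles of its turns. The curve crosses the cutting circles
of the path or cycle once each and misses the others. (The ends of the
arcs are matched up in the slabs without critical points.)
\end{rem}

\begin{lem} \label{fork}
(The Fork Lemma) Let $M$ be a side of $F$. Suppose that $M$ is a ball, or
that $M$ is a knot exterior and some cutting circle is a meridian of that
knot. If a knot $L \subset M$ contains the turns at $r$ forks of $M$,
then
\[
2b(L) \leq e(L) - 2r.
\]
\end{lem}

\begin{proof}
Every face separates $M$, since $H_1(M)$ is either zero or generated by a
level meridian, which can be pushed off all faces. Call the two parts
into which a face $Q$ cuts $M$ the \underline{branches} at $Q$. For such
a branch $Y$, let $C(Y)$ be the ball that is bounded by the level sphere
of $Q$ and contains a collar of $Q$ in $Y$. Let $r(Y)$ be the number of
forks of $M$ in $Y$ whose turns lie in $L$.

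\vspace{1 mm}
Claim: There is an embedding $\varphi : Y \to C(Y)$ that is the identity
on $Q$, sends no other point to $\partial C(Y)$, and satisfies
$e(\varphi(L \cap Y)) = e(L \cap Y) - 2r(Y)$.
\vspace{1 mm}

We use induction on the number of blocks in $Y$. Let $N$ be the block of
$Y$ adjacent to $Q$. Then $Y$ consists of $N$ and a smaller branch at
each of the other faces of $N$. Reembed each smaller branch as in the
Claim. If $N$ contains no fork of $M$, then by Remark \ref{blocks} there
is at most one smaller branch. It now lies beyond the slab of $N$, and we
are done.

Suppose that $N$ contains a fork of $M$, with notation as in Definition
\ref{turn} and Remark \ref{blocks}. By symmetry we may assume that $P_1$
and $P_2$ lie at the top of the slab $S^2 \times [s,t]$ and that
$P_2 \neq Q$. We identify level $t$ with $S^2$. Let
$Y_2 \subset \{h \geq t\}$ be the reembedded branch at $P_2$, and let
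$L_2$ be the part of the knot in it. We set the other smaller branch
aside and fit $N \cup Y_2$ into the slab. Only the extrema of the knot
matter here; the surface may acquire any number of critical points.

\vspace{1 mm}
\noindent
1) \emph{Clear the knot from above $\Delta_1$.} If $L$ contains the turn,
let $\beta$ be the arc of $L_2$ that rises from $p_2$ to the first
maximum. Straighten it to $\beta = p_2 \times [t,w]$ by a
level-preserving isotopy fixed on level $t$. In general position, the
vertical projection of $L_2$ to $S^2$ is then a diagram with a free end
at $p_2$, so it meets a short final segment of $a$ only in $p_2$. By an
isotopy of $S^2$ fixed on $\Delta_2$, shrink $a$ to this segment and
$\Delta_1$ to a tiny disk at its other end, missing the projection. If
$L$ does not contain the turn, just shrink $\Delta_1$ to any disk missing
the projection, again fixing $\Delta_2$.

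In either case, apply the inverse of the resulting homeomorphism of $S^2$
to every level of $Y_2$. This fixes $P_2$ and preserves heights. Now
$L_2$ misses $\Delta_1 \times [t,\infty)$, and in the first case it meets
$a \times [t,\infty)$ exactly in $\beta$.

\vspace{1 mm}
\noindent
2) \emph{Raise $P_1$.} Choose a height $u > t$ above $L_2$. The ball
$Z = (\Delta_1 \times [t,u]) \cup \{h \geq u\}$ misses $L_2 \cup P_2$ and
meets the boundary of $\{h \geq t\}$ in the disk $\Delta_1$. So we can
push $Y_2$ off $Z$, within $\{h \geq t\}$, without moving
$L_2 \cup P_2$. Add the collar $P_1 \times [t,u]$ to $N$, and extend the
knot vertically through it. We obtain a copy of $N \cup Y_2$ in
$S^2 \times [s,u]$ that meets the bottom in $P_3$ and the top in
$P_1 \times u$. The knot has gained no extrema.

\vspace{1 mm}
\noindent
3) \emph{Cancel the turn.} If $L$ contains the turn, then the disk
$E \cup (a \times [t,w])$ meets the knot exactly in the boundary arc
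formed by $p_1 \times [t,w]$, the turn and $\beta$. Push this arc across
the disk to $a \times w$. The knot now descends to $p_1 \times w$, runs
along $a \times w$, and continues downward, so a small tilt makes this
stretch monotone. Two extrema have disappeared: the saddle and the top of
$\beta$. Carry $N \cup Y_2$ along by an ambient isotopy fixed on the
boundary of $S^2 \times [s,u]$.

\vspace{1 mm}
Rescale $[s,u]$ to $[s,t]$. Now $N \cup Y_2$ lies in the original slab
and meets its boundary only in $P_1$ and $P_3$, which are in their
original positions. One of these faces is $Q$. The branch that was set
aside is attached along the other and lies beyond the slab. This proves
the Claim.

\vspace{1 mm}
Choose a face $Q$; if $M$ is a knot exterior, choose one with a meridian
$\mu$ in its boundary. Applying the Claim to both branches at $Q$ gives
an embedding $\varphi : M \to S^3$ with $e(\varphi(L)) = e(L) - 2r$,
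whose image meets the level sphere of $Q$ only in $Q$. It remains to
extend $\varphi$ to a homeomorphism of $S^3$. If $M$ is a ball,
Alexander's theorem allows this. Otherwise, $\mu$ bounds a level disk
whose interior misses $Q$, and hence misses $\varphi(M)$. So $\varphi$
extends over a neighborhood of a meridian disk of the complementary solid
torus, and then, by Alexander's theorem, over the remaining ball.
\end{proof}

In the next two lemmas, $K$ is a satellite of index $k$ and $F = T$.

\begin{lem} \label{cap}
(The Capping Lemma) Every cutting circle that is essential in $T$ is a
meridian of $V$. A face of $V$ with exactly one essential boundary circle
meets $K$ at least $k$ times.
\end{lem}

\begin{proof}
Let $P$ be a face of $V$ or of $X$ with exactly one essential boundary
circle $c$. Its other boundary circles bound disks in $T$. Cap them off
with copies of these disks in a collar of $T$ that misses $K$, placing
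inner disks deeper in the collar. This gives a properly embedded disk
with boundary $c$ that meets $K$ in $P \cap K$. As $J$ is nontrivial, $T$
is incompressible in $X$. So the disk is a meridian disk of $V$, and
$|P \cap K| \geq k$.

If a cutting sphere contains essential circles, then one that is
innermost among them bounds such a face $P$, and so is a meridian. All
other essential cutting circles are disjoint from it, hence parallel
to it.
\end{proof}

\begin{rem} \label{longitude}
A piece of $T$ with $d$ boundary circles has Euler characteristic $2-d$.
Hence $2\chi(\Gamma(T)) = \chi(T) = 0$, and $\Gamma(T)$ has exactly one
cycle. The edges of this cycle are the nonseparating, that is, the
essential, cutting circles. Let $\lambda \subset T$ trace the cycle as in
Remark \ref{trace}. It crosses a meridian once, so it is isotopic in $V$
to $J$. Let $n_V$ and $n_X$ be the numbers of its turns at forks of $V$
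and of $X$, respectively. Then $e(\lambda) = n_V + n_X$.
\end{rem}

\begin{lem} \label{count}
(The Counting Lemma) $e(K) \geq k \, (n_V - n_X)$.
\end{lem}

\begin{proof}
Let $G \subset \Gamma(V)$ be the connected subgraph formed by the blocks
and faces that meet $\lambda$. The natural map
$\pi_1(V) \to \pi_1(\Gamma(V))$ is onto, and $\lambda$ generates
$\pi_1(V)$. Hence $G$ has at most one cycle, and $\Gamma(V)$ is obtained
from $G$ by attaching disjoint trees, each at a single vertex. The
vertices of $G$ have valence $1$, $2$ or $3$ in $G$. If $d_i$ of them
have valence $i$, then $d_1 - d_3 = 2\chi(G) \geq 0$.

At a vertex of valence $1$, the curve $\lambda$ enters and leaves a block
through the same face. So it makes a turn there, at a saddle that is not
a fork of $V$. Thus
\[
d_3 \leq d_1 \leq n_X.
\]
The $n_V$ blocks in which $\lambda$ makes a turn at a fork of $V$ have
valence $2$ or $3$. Therefore at least $n_V - n_X$ of them have
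valence $2$.

Let $N$ be one of these, with faces $P_1, P_2, P_3$ as in Remark
\ref{blocks}. Then $\lambda$ misses $P_3$. Any arc of $\lambda \cap N$
other than the turn would be monotone and would end on $P_3$, so there is
none. Hence each of $P_1, P_2$ meets $\lambda$ once, and so has exactly
one essential boundary circle. By Lemma \ref{cap}, each meets $K$ at
least $k$ times.

Let $W_N$ be the union of $N$ and the blocks of the tree attached to $G$
at $N$. Its frontier in $V$ is $P_1 \cup P_2$. So $K \cap W_N$ contains
at least $k$ arcs. Each has both ends at the same height and therefore
has an interior extremum. For distinct $N$, the sets $W_N$ have no block
in common, so these extrema are all distinct.
\end{proof}

\begin{thm}
If $K$ is a satellite knot with companion $J$ and index $k$, then
$b(K) \geq k \cdot b(J)$. If $K = K_1 \# K_2$, then
$b(K) = b(K_1) + b(K_2) - 1$.
\end{thm}

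\begin{proof}
Position $K$ so that $e(K) = 2b(K)$. If $K$ is a satellite, perturb $T$
into general position. By Lemma \ref{cap} and Remark \ref{longitude},
Lemma \ref{fork} applies to $\lambda \subset X$ and gives
\[
2b(J) \leq e(\lambda) - 2n_X = n_V - n_X.
\]
By Lemma \ref{count}, $2b(K) \geq k\,(n_V - n_X) \geq 2k \cdot b(J)$.

Now let $K = K_1 \# K_2$, and let $F$ be a decomposing sphere in general
position, with sides $B_1, B_2$. It meets $K$ in two points $p, q$. We
may assume that these are not extrema of $K$, have different heights, and
lie inside slabs without critical points of $F$. By Remark \ref{trace},
they are joined by an arc $\alpha \subset F$ whose interior extrema all
occur at turns. Say that $r_i$ of these turns are at forks of $B_i$, so
that $e(\alpha) = r_1 + r_2$. The knot
$L_i = (K \cap B_i) \cup \alpha \subset B_i$ is a copy of $K_i$.

Of the two arcs $K \cap B_i$, one leaves $p$ upward and the other leaves
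it downward. So $p$ is an extremum of exactly one of $L_1, L_2$, and the
same holds for $q$. Hence
\[
e(L_1) + e(L_2) = e(K) + 2(r_1 + r_2) + 2.
\]
Applying Lemma \ref{fork} to both balls, we obtain
\[
2b(K_1) + 2b(K_2) \leq (e(L_1) - 2r_1) + (e(L_2) - 2r_2) = 2b(K) + 2.
\]

For the reverse inequality, place $K_1$ above $K_2$, with
$e(K_i) = 2b(K_i)$. Form their sum along a monotone band from the lowest
point of $K_1$ to the highest point of $K_2$. This removes those two
extrema, so $b(K) \leq b(K_1) + b(K_2) - 1$.
\end{proof}

\end{document}
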